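\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\renewcommand{\H}{\mathcal H}
\newcommand{\len}{\mathscr H^1}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the sharp quantitative honeycomb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the Caroccia--Maggi stability inequality for the hexagonal honeycomb on a flat torus. A calibration bounds the tilt of the interfaces, an average over segments shows that adjacent chambers are almost separated by lines, and linear algebra locates these lines. The stability argument applies to arbitrary tilings of finite perimeter and needs neither regularity theory nor a selection principle.
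\end{abstract}

\maketitle

\section{Introduction}

Hales \cite{H} proved that regular hexagons give the least-perimeter division of the plane into regions of unit area. On a flat torus his theorem has a uniqueness part, which Caroccia and Maggi turned into a sharp stability inequality; see \cite[Theorem 3.1.1]{C} and \cite[Theorem 1.1]{CM}. The purpose of this note is to prove their inequality by elementary means.

Let $\ell=12^{1/4}/3$ be the side of the regular hexagon of unit area. Given an even integer $a\ge2$ and an integer $b\ge2$, set
\[
\Gamma=\sqrt3\,\ell\,b\,\Z\times\tfrac32\,\ell\,a\,\Z,\qquad \T=\R^2/\Gamma,\qquad N=|\T|=ab.
\]
A \emph{unit-area tiling} of $\T$ is a partition $\E=\{\E(h)\}_{h=1}^N$, up to null sets, into sets of finite perimeter and area one, called chambers. Perimeter and distance are defined by
\[
P(\E)=\frac12\sum_{h=1}^NP(\E(h)),\qquad \dd(\E,\E')=\frac12\sum_{h=1}^N|\E(h)\Delta\E'(h)|.
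\]
A \emph{honeycomb} is a unit-area tiling by regular hexagons, listed in any order. One example is the tiling $\H_0$ with $a$ rows of $b$ hexagons. Every honeycomb has perimeter $12^{1/4}N$. We use Hales's theorem in the following form:
\begin{equation}\label{hales}
\text{\emph{if $a\ge4$, the unit-area tilings of least perimeter are exactly the honeycombs.}}
\end{equation}
The distance of $\E$ from these minimizers is
\[
\alpha(\E)=\inf\{\dd(\E,\H):\H\text{ is a honeycomb of }\T\}.
\]

\begin{theorem}\label{main}
If $a\ge4$, there is $\kappa=\kappa(\T)>0$ such that every unit-area tiling $\E$ of $\T$ satisfies
\begin{equation}\label{mainineq}
P(\E)\ge P(\H_0)\,\bigl\{1+\kappa\,\alpha(\E)^2\bigr\}.
\end{equation}
\end{theorem}

The exponent $2$ is optimal \cite[Remark 1.2]{CM}.

\begin{remark}\label{printed}
The statement printed in \cite{C,CM} allows $a=2$, and defines $\alpha(\E)$ using only relabeled translates of $\H_0$. Theorem \ref{main} gives that statement on every torus where it is true, for the following reasons.

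(i) For $a=2$ the inequality is false. The vertical closed geodesics then have length $3\ell=12^{1/4}$, so the tiling by $N$ equal vertical bands has the same perimeter as $\H_0$.

(ii) If every honeycomb of $\T$ is a relabeled translate of $\H_0$, the two definitions of $\alpha$ agree. (The translations have to cover a full period, so their vertical range should read $[0,3\ell/2]$ rather than $[0,\ell]$.) Otherwise any other honeycomb violates the printed inequality. This happens for $a=14$, $b=7$. Indeed, in units of $\sqrt3\,\ell$ the centres of $\H_0$ form the lattice $\Z[\omega]$, $\omega=e^{i\pi/3}$. With $p=2+\omega$ one has $p\bar p=7$, and thus $\Gamma\subset7\Z[\omega]\subset(p/\bar p)\Z[\omega]$. The last lattice is a rotated copy of $\Z[\omega]$, different from it because $p/\bar p=(3+5\omega)/7$.
\end{remark}

Theorem \ref{main} follows from \eqref{hales} and from the next local estimate. The latter holds for $a=2$ as well, and its proof does not use Hales's theorem.

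\begin{theorem}\label{local}
There are positive constants $\rho_0$ and $C$, depending only on $\T$, with the following property. Let $\H$ be a honeycomb and $\E$ a unit-area tiling, and set
\[
\rho=\dd(\E,\H),\qquad \delta=P(\E)-P(\H).
\]
If $\rho\le\rho_0$, then $\delta\ge0$, and there is $v\in\R^2$ such that
\[
\dd(\E,v+\H)\le C\bigl(\sqrt\delta+\rho^2\bigr).
\]
\end{theorem}

The proof in \cite{C,CM} first treats $C^1$-small deformations of the honeycomb, using the stability of the polygonal isoperimetric inequality \cite{IN} and a quantitative form of Hales's hexagonal inequality. It reduces to this case through the selection principle \cite{CL}, volume-fixing variations, the regularity of almost minimizing clusters, and the improved convergence theorem of \cite{CLM}. None of these tools is needed for Theorem \ref{local}. We know of no other proof of \eqref{mainineq}; the estimates of \cite{CDM} concern planar clusters and the shapes of their individual cells.

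Our first step is a paired calibration in the sense of Lawlor and Morgan \cite{LM}. Such calibrations were used to prove the local minimality of networks with $120^\circ$ junctions by Pluda and Pozzetta \cite{PP} and by Fischer, Hensel, Laux and Simon \cite{FHLS}. The closest earlier work is \cite{FHLS}, where the error of the calibration is exploited as a tilt excess and minimality is obtained in an $L^1$-neighborhood. Lemma \ref{calib} is a result of that type, in which we replace cutoff functions by a classical truncation argument going back to Almgren (see \cite[Chapter 29]{Ma}). Hensel and Laux \cite{HL} have recently proved the quantitative isoperimetric inequality for a single set by calibration. What we add is the passage from the tilt excess to the distance from a honeycomb. It rests on a Crofton-type observation: a segment that leads from a chamber to a neighbor in the wrong direction must cross some interface backwards, and the measure of such segments is quadratic in the tilt.

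Section \ref{s2} contains the calibration, and Section \ref{s3} approximates the chambers by hexagons with parallel sides. Both theorems are proved in Section \ref{s4}. The qualitative statement \eqref{hales} is quoted from \cite{H} without proof in \cite{C,CM}. Since Hales assumes that the regions are simply connected, and Remark \ref{printed}(i) shows that this matters, we derive \eqref{hales} from his results in Appendix \ref{app}. A reader who grants \eqref{hales} can skip it.

\section{A calibration of the honeycomb}\label{s2}

We fix $\H$ and $\E$ as in Theorem \ref{local}. After a dilation and a translation, $\H$ lifts to the family of hexagons
\[
H_c=\bigl\{x\in\R^2:(x-c)\cdot(c'-c)<\tfrac12\ \text{ for all }c'\sim c\bigr\},\qquad c\in\Lambda,
\]
where $\Lambda\supset\Gamma$ is a triangular lattice of minimal distance $1$, and $c\sim c'$ means $|c-c'|=1$. In these units the sides have length $1/\sqrt3$, and
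\[
H_c\subset B_{3/5}(c),\qquad |\E(h)|=|H_c|,\qquad P(\H)=2|\T|.
\]
Distinct points of $\Lambda$ that are not neighbors are at distance at least $\sqrt3>8/5$. The same holds for distinct points of $\Gamma$, because $a,b\ge2$. Hence the closed discs $\overline B_{4/5}(c)$ embed in $\T$, and two of them meet in $\R^2$ only if their centres are neighbors.

Since $\Gamma\subset\Lambda\subset N^{-1}\Gamma$, only finitely many lattices $\Lambda$ can occur. Constants depending on $\Lambda$ can therefore be taken to depend only on $\T$; they are denoted by $C$ or implied by $O(\cdot)$. The symbol $\sum_c$ denotes a sum over representatives of $\Lambda/\Gamma$. For the standard facts on sets of finite perimeter we refer to \cite{Ma}.

\medskip
\noindent\textbf{Truncated chambers.} If $H_c$ projects onto $\H(h)$, let $E_c\subset\R^2$ be the preimage of $\E(h)$. For $r\in[3/5,4/5]$ set
\[
F_c=E_c\cap B_r(c).
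\]
These sets are disjoint up to null sets, and
\begin{equation}\label{close}
|F_c\setminus H_c|\le\rho,\qquad |H_c\setminus F_c|\le\rho.
\end{equation}
Let $G\subset\T$ be the set not covered by their projections. Up to $\len$-null sets, $\pa^*F_c$ is the disjoint union of its intersections with the reduced boundaries of the neighbors $F_{c'}$ and of the preimage of $G$ \cite[Proposition 29.4]{Ma}. Let $J\subset\T$ be the projection of all the interfaces $\pa^*F_c\cap\pa^*F_{c'}$. On such an interface we put
\[
\nu=\nu_{F_c},\qquad s=c'-c,
\]
where $\nu_{F_c}$ is the outer unit normal. Exchanging $c$ and $c'$ changes the sign of both unit vectors, which affects none of the expressions below.

Let $g\in C^1(\T)$ and let $R$ be a rotation. The fields $g(x)R(x-c)$ and $g(x)R(x-c')$ differ by $g\,Rs$. Applying the divergence theorem on each $F_c$ and summing, we get
\begin{equation}\label{gauss}
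\Bigl|\sum_c\int_{F_c}\Div\bigl(g\,R(x-c)\bigr)\,dx-\int_Jg\,Rs\cdot\nu\,d\len\Bigr|\le\frac45\,\|g\|_\infty\,P(G).
\end{equation}

\begin{lemma}\label{calib}
If $\rho_0$ is small enough, there is $r\in(3/5,4/5)$ such that
\begin{equation}\label{tilt}
\int_J|\nu-s|^2\,d\len+P(G)+|G|\le C\,\delta,\qquad \len(J)\le P(\E)+10\rho.
\end{equation}
In particular $\delta\ge0$.
\end{lemma}

\begin{proof}
The function $m(r)=|G|$ is Lipschitz and nonincreasing, and $m\le\rho$. For a.e.\ $r$, the total length of the cuts along the circles $\pa B_r(c)$ is $-m'(r)$, so that
\begin{equation}\label{cut}
\len(J)+P(G)\le P(\E)-m'(r).
\end{equation}
We can choose such an $r$ with
\begin{equation}\label{goodr}
-m'(r)\le10\sqrt{\rho\,m(r)}\le10\rho.
\end{equation}
This is clear if $m$ vanishes on a subinterval. Otherwise it follows from $\int_{3/5}^{4/5}-m'/(2\sqrt m)\,dr\le\sqrt\rho$. The second estimate in \eqref{tilt} is now proved.

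Taking $g=1$ and $R=\mathrm{Id}$ in \eqref{gauss} gives
\[
P(\H)-2m=2\sum_c|F_c|\le\int_Js\cdot\nu\,d\len+\frac45P(G).
\]
Combining this with \eqref{cut}, \eqref{goodr} and the identity $1-s\cdot\nu=|\nu-s|^2/2$, we find
\[
\frac12\int_J|\nu-s|^2\,d\len+\frac15P(G)\le\delta+2m-m'\le\delta+12\sqrt{\rho\,m}.
\]
For small $\rho_0$ the isoperimetric inequality on $\T$ gives $\sqrt m\le C\,P(G)$, and then $12\sqrt{\rho\,m}\le P(G)/10$. This term can thus be absorbed on the left. Finally, $|G|\le\sqrt{\rho\,m}\le P(G)$.
\end{proof}

We keep this value of $r$ from now on. We also assume that $\delta\le1$, since otherwise Theorem \ref{local} holds with $v=0$.

\section{Straightening the interfaces}\label{s3}

Let $V$ be the finite-dimensional space of $\Gamma$-periodic real functions $t$ on ordered pairs of neighbors such that $t(c',c)=-t(c,c')$. We give it the maximum norm. Moving each side of $H_c$ outwards by $t(c,c')$ produces the polygon
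\[
Q_c(t)=\bigl\{x:(x-c)\cdot(c'-c)<\tfrac12+t(c,c')\ \text{ for all }c'\sim c\bigr\}.
\]
For small $|t|$ these polygons are pairwise disjoint, because $Q_c(t)\subset B_{4/5}(c)$ and neighboring ones lie on opposite sides of a line.

\begin{lemma}\label{straight}
If $\rho_0$ is small enough, there is $t\in V$ such that
\[
|t|\le4\rho,\qquad\sum_c|F_c\Delta Q_c(t)|\le C\sqrt\delta.
\]
\end{lemma}

\begin{proof}
\emph{Step one}: Fix $c\sim c'$. We show that the set of wrongly ordered pairs
\[
Z=\{(x,y)\in F_c\times F_{c'}:(x-y)\cdot(c'-c)>0\}
\]
has four-dimensional measure $|Z|\le C\delta$. For such a pair the vector $z=x-y$ lies in $B_3$. Fix $z\in B_3$ with $z\cdot(c'-c)>0$, and let
\[
A=\bigcup\{F_q:q\in\Lambda,\ q\cdot z\le c\cdot z\}.
\]
Then $A$ contains $F_c$ and is disjoint from $F_{c'}$. Writing $f^+$ and $f^-$ for positive and negative parts, we have
\begin{equation}\label{transl}
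\begin{split}
|\{y\in F_{c'}:y+z\in F_c\}|&\le\int_{B_1(c')}\bigl(1_A(y+z)-1_A(y)\bigr)^+dy\\
&\le\int_{B_4(c')\cap\pa^*A}(z\cdot\nu_A)^-\,d\len.
\end{split}
\end{equation}
The second inequality follows by mollifying $1_A$ and using $(f(y+z)-f(y))^+\le\int_0^1(z\cdot\nabla f(y+\tau z))^+d\tau$ for smooth $f$.

Almost every point of $\pa^*A$ either projects to $\pa^*G$, or lies on an interface $\pa^*F_q\cap\pa^*F_{q'}$ with $q\cdot z\le c\cdot z<q'\cdot z$. In the second case $\nu=\nu_A$ and $s=q'-q$, so $z\cdot s>0$. If $z\cdot\nu<0$ at this point, then
\[
|z\cdot\nu|\le|z\cdot(\nu-s)|\le3|\nu-s|.
\]
Since $B_4(c')$ covers $\T$ a bounded number of times, the right-hand side of \eqref{transl} is at most
\[
C\,P(G)+C\int_J|\nu-s|\;1_{\{|z\cdot\nu|\le3|\nu-s|\}}\,d\len.
\]
At each point of $J$, the strip $\{z\in B_3:|z\cdot\nu|\le3|\nu-s|\}$ has area at most $36|\nu-s|$. Integrating in $z$ and using Lemma \ref{calib}, we obtain
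\[
|Z|\le C\,P(G)+C\int_J|\nu-s|^2\,d\len\le C\delta.
\]

\medskip
\noindent\emph{Step two}: We separate $F_c$ from $F_{c'}$ by a line. Consider the half-planes $L_\tau=\{x:(x-c)\cdot(c'-c)>\frac12+\tau\}$. By continuity there is $\tau\in\R$ with $|F_c\cap L_\tau|=|F_{c'}\setminus L_\tau|$. The product of these two sets is contained in $Z$, and therefore
\begin{equation}\label{sep}
|F_c\cap L_\tau|=|F_{c'}\setminus L_\tau|\le C\sqrt\delta.
\end{equation}
To bound $\tau$, assume by symmetry that $\tau\ge0$. Then $L_\tau$ misses $H_c$, so \eqref{close} shows that both areas in \eqref{sep} are at most $\rho$, and hence that $|H_{c'}\setminus L_\tau|\le2\rho$. The hexagon $H_{c'}$ contains the $1\times1/\sqrt3$ rectangle spanned by its two sides parallel to $\pa L_\tau$. Thus $|H_{c'}\setminus L_\tau|\ge\min\{\tau,1\}/\sqrt3$, and $\tau\le4\rho$ when $\rho_0$ is small.

\medskip
\noindent\emph{Step three}: We make this choice once for each edge of $\H$ in $\T$, and put $t(c,c')=\tau=-t(c',c)$. This defines $t\in V$ with $|t|\le4\rho$, and \eqref{sep} gives $|F_c\setminus Q_c(t)|\le C\sqrt\delta$ for all $c$. As the polygons are disjoint, $\sum_c|Q_c(t)|\le|\T|=\sum_c|F_c|+|G|$. Consequently
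\[
\sum_c|Q_c(t)\setminus F_c|\le\sum_c|F_c\setminus Q_c(t)|+|G|\le C\sqrt\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{local} and Theorem \ref{main}}\label{s4}

It remains to show that $t$ is close to a translation. For $v\in\R^2$ define $t_v\in V$ by $t_v(c,c')=v\cdot(c'-c)$, so that $Q_c(t_v)=v+H_c$. For $t\in V$, a centre $c$, and a vertex $p$ of the honeycomb, set
\[
\Div t(c)=\sum_{c'\sim c}t(c,c'),\qquad\curl t(p)=t(c_1,c_2)+t(c_2,c_3)+t(c_3,c_1),
\]
where $c_1,c_2,c_3$ are the centres around $p$ in counterclockwise order.

\begin{lemma}\label{linear}
For every $t\in V$ there is $v\in\R^2$ such that $|t-t_v|\le C\,(\max|\Div t|+\max|\curl t|)$.
\end{lemma}

\begin{proof}
Since $V$ has finite dimension, it suffices to show that $\Div t=0$ and $\curl t=0$ imply $t=t_v$ for some $v$. The second condition says that $t$ sums to zero around each triangle of $\Lambda$. Hence $t(c,c')=w(c')-w(c)$ for some $w:\Lambda\to\R$. By the first condition, $w(c)$ is the mean of $w$ over the neighbors of $c$. For each unit vector $s\in\Lambda$, the function $c\mapsto w(c+s)-w(c)=t(c,c+s)$ has the same mean value property and is periodic. It is therefore constant, by the maximum principle. Thus $w$ is affine.
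\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $t$ be given by Lemma \ref{straight}, and let $e(c,c')$ be the common side of $H_c$ and $H_{c'}$. Outside six discs of radius $C\rho$ around the vertices, $1_{Q_c(t)}-1_{H_c}$ is the signed sum of the characteristic functions of six rectangles, with bases $e(c,c')$ and signed heights $t(c,c')$. By Lemma \ref{straight}, every $\psi\in C^1(\R^2)$ thus satisfies
\begin{equation}\label{expand}
\int_{F_c}\psi-\int_{H_c}\psi=\sum_{c'\sim c}t(c,c')\int_{e(c,c')}\psi\,d\len+O\bigl(\sqrt\delta+\rho^2\bigr)\,\|\psi\|_{C^1(B_1(c))}.
\end{equation}
We use this formula twice.

\medskip
\noindent\emph{Step one}: Take $\psi=1$. By the area constraint, the left-hand side of \eqref{expand} lies between $-|G|$ and $0$. By Lemma \ref{calib},
\begin{equation}\label{div}
|\Div t(c)|\le C(\sqrt\delta+\rho^2).
\end{equation}

\medskip
\noindent\emph{Step two}: Given a vertex $p$, fix $g\in C^\infty(\T)$ that equals $1$ at $p$ and vanishes at the other vertices of $\H$. Denote by $\perp$ the counterclockwise rotation by $\pi/2$, and take
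\[
\psi_c=\Div\bigl(g\,(x-c)^\perp\bigr)=\nabla g\cdot(x-c)^\perp.
\]
Since $|s^\perp\cdot\nu|\le|\nu-s|$, formula \eqref{gauss}, the Cauchy--Schwarz inequality and Lemma \ref{calib} give
\[
\Bigl|\sum_c\int_{F_c}\psi_c\Bigr|\le C\int_J|\nu-s|\,d\len+C\,P(G)\le C\sqrt\delta.
\]
The same formula for $\E=\H$ gives $\sum_c\int_{H_c}\psi_c=0$.

Now sum \eqref{expand} over $c$, with $\psi=\psi_c$. Each edge $e(c,c')$ of $\H$ appears twice, and contributes in total
\[
t(c,c')\int_{e(c,c')}(\psi_c-\psi_{c'})\,d\len=t(c,c')\int_{e(c,c')}\nabla g\cdot(c'-c)^\perp\,d\len.
\]
The vector $(c'-c)^\perp$ is a unit tangent to the edge, so the last integral is the increment of $g$ along it. It equals $1$ for $(c,c')=(c_1,c_2)$, $(c_2,c_3)$, $(c_3,c_1)$, where the tangent points towards $p$, and it vanishes on all other edges. Hence
\begin{equation}\label{curl}
|\curl t(p)|\le C(\sqrt\delta+\rho^2).
\end{equation}

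\medskip
\noindent\emph{Step three}: By \eqref{div}, \eqref{curl} and Lemma \ref{linear}, there is $v$ with $|t-t_v|\le C(\sqrt\delta+\rho^2)$. Corresponding sides of $Q_c(t)$ and $v+H_c$ lie on parallel lines at distance at most $|t-t_v|$, so $|Q_c(t)\Delta(v+H_c)|\le C|t-t_v|$. Therefore
\[
2\,\dd(\E,v+\H)\le|G|+\sum_c|F_c\Delta Q_c(t)|+\sum_c|Q_c(t)\Delta(v+H_c)|\le C(\sqrt\delta+\rho^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=\alpha(\E)$ and $\delta=P(\E)-P(\H_0)$. By \eqref{hales} we have $\delta\ge0$, so we may assume $\alpha>0$. With the constants of Theorem \ref{local}, set $\alpha_0=\min\{\rho_0/2,1/(8C)\}$.

If $\alpha\le\alpha_0$, choose a honeycomb $\H$ with $\dd(\E,\H)\le2\alpha$. Theorem \ref{local} gives
\[
\alpha\le C\sqrt\delta+4C\alpha^2\le C\sqrt\delta+\frac\alpha2,
\]
that is, $\delta\ge\alpha^2/(4C^2)$.

The class of unit-area tilings with $\alpha\ge\alpha_0$ is closed with respect to $\dd$. If it is not empty, then by compactness and lower semicontinuity $\delta$ attains a minimum $\delta_0$ on it, and $\delta_0>0$ by \eqref{hales}. Since $\alpha\le N$, on this class $\delta\ge\delta_0\,\alpha^2/N^2$.
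\end{proof}

\appendix
\section{Hales's theorem for tilings of finite perimeter}\label{app}

We return to the original units, set $\mu=12^{1/4}$, and deduce \eqref{hales} from the following published results.
\begin{itemize}
\item[(H1)] \cite[Theorem 1-B]{H} Disjoint bounded sets of finite perimeter $R_1,\dots,R_n\subset\R^2$ satisfy $\len(\bigcup_i\pa^*R_i)\ge\mu\sum_i\min\{1,|R_i|\}$.
\item[(H2)] \cite[Theorem 3]{H} Let finitely many simple rectifiable curves, meeting only at endpoints, divide a flat torus of area at least $1$ into simply connected regions $R_i$. Assume $|R_i|\ge\min\{1,4\pi/(\mu M_i)^2\}$, where $M_i$ is the number of neighbors of $R_i$. If the total length equals $\mu\sum_i\min\{1,|R_i|\}$, then every $R_i$ is a regular hexagon of unit area.
\item[(M)] \cite{Mo} The boundary of a least-perimeter partition of a compact surface with prescribed areas consists of finitely many constant-curvature arcs meeting in threes at $120^\circ$. (See also \cite[Theorem 30.7]{Ma}.)
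\end{itemize}
The \emph{faces} of a closed set are the connected components of its complement.

\begin{lemma}\label{periodic}
Let $X\subset\R^2$ be a connected, doubly periodic, locally finite union of segments and circular arcs. Computing length and faces $R$ in one period, set
\[
\Phi(X)=\len(X)-\mu\sum_R\min\{1,|R|\}.
\]
Then $\Phi(X)\ge0$, with equality only if all faces are regular hexagons of unit area.
\end{lemma}

\begin{proof}
The faces are bounded and simply connected. Applying (H1) to the faces inside a large disc, and letting the radius tend to infinity, we get $\Phi(X)\ge0$. This argument only requires the faces to be bounded.

If $\Phi(X)=0$, we argue as in \cite[Remark 2.7]{H}. Enlarge the period so that each face, together with its neighbors, embeds in the quotient. If a face $R$ with $M$ neighbors had $|R|<4\pi/(\mu M)^2$, it would share with one of them a boundary of length at least $2\sqrt{\pi|R|}/M>\mu|R|$. Erasing this boundary in each period would keep the faces bounded and make $\Phi$ negative. Hence (H2) applies.
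\end{proof}

\begin{proof}[Proof of \eqref{hales}]
A minimizer $\E$ exists by compactness. Let $X\subset\T$ be its boundary, described by (M). Every face has area at most $1$, and $\len(X)\le P(\H_0)=\mu N$. If the preimage of $X$ in $\R^2$ is connected, Lemma \ref{periodic} shows that $\E$ is a honeycomb, and we are done. We assume that the preimage is disconnected and reach a contradiction.

\medskip
\noindent\emph{Step one}: By a lift we mean a component of the preimage of $X$. If a component of $X$ has compact lifts, then it is all of $X$. Otherwise we could slide an innermost such component, with the faces it encloses, until it first touched another one. This would either reduce the perimeter or produce a minimizer violating (M). Also, no lift is doubly periodic, since all other lifts would then be compact. Two cases remain.
\begin{itemize}
\item[(a)] $X$ is connected and has compact lifts. All faces but one are discs enclosed by $X$.
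\item[(b)] Each lift is invariant under an infinite cyclic subgroup of $\Gamma$. The faces are discs, each enclosed by one component of $X$, and as many annuli as there are components.
\end{itemize}
For a component $K$ of $X$, let $\Phi_K$ be $\len(K)$ minus $\mu$ times the area of the discs it encloses. In both cases
\[
0\ge\len(X)-\mu N\ge\sum_K(\Phi_K-\mu).
\]
It thus suffices to prove that $\Phi_K>\mu$.

\medskip
\noindent\emph{Step two}: We associate with $K$ a connected set $Y\subset\R^2$ that is periodic in one direction, with period $\lambda\ge4/\mu$. In case (b), $Y$ is a lift of $K$. Since $a\ge4$ and $b\ge2$, its period is at least $2\sqrt3\,\ell=4/\mu$. In case (a), a lift of $K$ encloses an area at least $N-1\ge7$, so its diameter $\lambda$ is at least $2\sqrt{7/\pi}>4/\mu$. We then let $Y$ be the chain of its translates along a diameter, with consecutive ones touching at a single point. In both cases we rotate $Y$ so that its period is $(\lambda,0)$.

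\medskip
\noindent\emph{Step three}: We close up $Y$ by short cuts, in the spirit of \cite[Lemma 3.1]{H}. The upper envelope $u(x)=\max\{y:(x,y)\in Y\}$ is upper semicontinuous. Place above $Y$ its image under the glide reflection $(x,y)\mapsto(x+\lambda/2,h-y)$. The vertical gap $h-u(x)-u(x+\lambda/2)$ between the two sets has period $\lambda/2$. Choose $h$ so that its minimum is $2/\lambda$, attained at some $x_0$, and insert vertical segments of length $2/\lambda$ across the gap at $x_0+(\lambda/2)\Z$. Between two consecutive segments lies a face of area at least $(\lambda/2)(2/\lambda)=1$.

Do the same below $Y$. The two glide images differ by a vertical translation, and repeating the construction with this period gives a set $X'$ as in Lemma \ref{periodic}. One period of $X'$ contains two copies of $K$ with their enclosed faces, four segments, and four new faces of area at least $1$. Hence
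\[
0\le\Phi(X')\le2\Phi_K+\frac8\lambda-4\mu,\qquad\text{so that}\qquad\Phi_K\ge2\mu-\frac4\lambda\ge\mu.
\]
If $\Phi_K=\mu$, then $\lambda=4/\mu$ and $\Phi(X')=0$. In that case $X'$ would be a regular hexagonal network of side $\mu/3$ containing a segment of length $2/\lambda=\mu/2$, which is impossible.
\end{proof}

\end{document}
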